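\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\RR}{\mathrm{R}}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Gal}{Gal}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{construction}[equation]{Construction}
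\newtheorem{question}[equation]{Question}
\newtheorem{remark}[equation]{Remark}

\title{Brauer groups of Fano fibrations over the projective plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Over any algebraically closed field, we realize every finite abelian group as the
Brauer group of a smooth projective rationally connected variety which is flat
over $\PP^2$ and whose anticanonical bundle is relatively ample. The order of the
group may be divisible by the characteristic. This solves a relative form of the
problem of finding the possible Brauer groups of Fano varieties. The absolute
problem is not solved here.

\paragraph{Mathematics Subject Classification 2020:} 14F22, 14J45, 14D20, 16H10.
\end{abstract}

\tableofcontents

\section{Introduction}

The Brauer group of a smooth projective variety is a stable birational invariant.
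For a rationally connected complex variety $Y$ it is the torsion subgroup of
$\HH^3(Y,\ZZ)$. Artin and Mumford~\cite{am} found a unirational threefold for
which this group is non-zero. The linear quotients of Saltman~\cite{saltman} and
Bogomolov~\cite{bogomolov} later gave unirational examples with torsion of any
prime order. In those examples the smooth model is obtained by resolving
singularities, so little is known about its canonical class.

It is much harder to have torsion and an ample anticanonical bundle on the same
smooth variety. Beauville asked whether $\HH^3(Y,\ZZ)$ is torsion free for every
smooth Fano variety. Ottem and Rennemo~\cite{or} gave counterexamples with Brauer
group $\ZZ/2$ in each even dimension at least four. This leaves the problem of
which groups occur. We know of no complex Fano manifold with a Brauer class of
order greater than two.

We answer the corresponding question for fibrations over the plane. By a
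\emph{Fano fibration} we mean a flat morphism $\pi\colon Y\to S$ of smooth
projective varieties, with connected fibers, such that $\omega_Y^{-1}$ is
$\pi$-ample. In particular, ampleness is required on the singular fibers too.

\begin{theorem}[Theorems~\ref{thm:geometry} and~\ref{thm:brauer}]\label{thm:main}
Let $k$ be an algebraically closed field and let $A$ be a finite abelian group.
There is a Fano fibration $\pi\colon Y\to\PP^2_k$ with $\Br(Y)\cong A$. The
variety $Y$ is rationally connected, the geometric fibers of $\pi$ are reduced,
and the general fiber is a product of projective spaces.
\end{theorem}

The varieties are explicit, and no resolution of singularities is needed. For
cyclic groups they have the following invariants.

\begin{theorem}[Corollary~\ref{cor:cyclic}]
For $A=\ZZ/n$ with $n\geq2$, one can take $Y$ of dimension $n^2(n+2)$ and Picard
number three, with $\pi$ smooth away from three plane cubics.
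\end{theorem}

The closest earlier construction is that of~\cite{am}, which rests on a conic
bundle degenerating along two disjoint curves. The residue of its Brauer class
along one of the curves defines a second class, and that class becomes unramified
on the total space. Artin~\cite{artin} described the analogous degenerations of
Severi--Brauer varieties of any dimension, using left ideals in maximal orders.
Since any two curves in $\PP^2$ meet, this method requires blowing up the plane.

We use three curves which meet in pairs but have no common point. Each is the
ramification curve of a maximal order, and $Y$ parametrizes one module over each
order together with linear maps between these modules. \'Etale locally on
$\PP^2$, it is a moduli space of quiver representations in the sense of
King~\cite{king}. We take the stability condition given by the anticanonical
character, a standard way of making quiver moduli Fano; see~\cite{ah,frs}. The
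point is to exclude strictly semistable objects. We arrange that such an object
would have proper non-zero submodules in all three modules at once. This cannot
happen, because over every point of the plane one of the orders is Azumaya.

Theorem~\ref{thm:main} falls short of the problem for Fano varieties themselves.
The proof gives no control of $\omega_Y^{-1}$ on curves which are not contracted
by $\pi$, and we do not claim that any of our varieties is Fano.

\begin{question}
Does Theorem~\ref{thm:main} remain true with $\PP^2$ replaced by $\PP^1$, or by a
point?
\end{question}

\paragraph{Conventions.}
We fix an algebraically closed field $k$ of any characteristic and write
$S=\PP^2_k$ and $K=k(S)$. Cohomology is \'etale unless indicated otherwise, and
$\Br(X)=\HH^2(X,\Gm)$. Modules are left modules, and $\PP(V)$ is the space of
lines in $V$.

\section{Orders ramified along a smooth curve}

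This section attaches a sheaf of algebras on $S$ to a cyclic \'etale cover of a
smooth plane curve and describes its modules. The material is essentially
classical; see~\cite{am,artin}. We give the arguments because the degree of the
cover may be divisible by the characteristic.

\subsection{Residues}

We will use the following facts, for which~\cite{cts} is a general reference. The
Brauer group of a regular integral scheme injects into that of its function field.
On a regular surface, a class of the function field extends if it extends over
every point of codimension one. The Brauer group of a strictly henselian local
ring vanishes. So does that of a product of projective spaces over a separably
closed field; in particular, $\Br(S)=0$.

Let $R$ be a discrete valuation ring with fraction field $F$ and residue field
$\kappa$. We call a class in $\Br(F)$ \textbf{tame} if it vanishes over the
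fraction field of the strict henselization of $R$. Write $j$ and $i$ for the
inclusions of the generic and closed points. As $\RR^1j_*\Gm=0$, the tame classes
form the group $\HH^2(\Spec R,j_*\Gm)$. The valuation sequence
\begin{equation}\label{eq:valuation}
0\to\Gm\to j_*\Gm\to i_*\ZZ\to0
\end{equation}
gives a \textbf{residue map} $\partial$ from this group to
$\HH^2(\kappa,\ZZ)=\HH^1(\kappa,\QQ/\ZZ)$, with kernel $\Br(R)$. By functoriality
of~\eqref{eq:valuation}, residues commute with restriction along any extension of
discrete valuation rings of ramification index one.

It follows that a class in $\Br(K)$ which is tame along every integral curve
$C\subset S$ is determined by its residues $\partial_C$.

\begin{lemma}\label{lem:classes}
Let $C\subset S$ be a smooth curve and let $\chi\in\HH^1(C,\QQ/\ZZ)$ have order
$n$. There is a class $\alpha\in\Br(S\setminus C)$ of order $n$ which is trivial
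\'etale locally on $S$ and satisfies $\partial_C\alpha=\chi$.
\end{lemma}

\begin{proof}
The sequence~\eqref{eq:valuation} is also exact for $j\colon S\setminus C\to S$
and $i\colon C\to S$. Again $\RR^1j_*\Gm=0$, so $\HH^2(S,j_*\Gm)$ is the group of
classes in $\Br(S\setminus C)$ which are trivial \'etale locally on $S$. We obtain
an exact sequence
\[
0=\Br(S)\to\HH^2(S,j_*\Gm)\to\HH^1(C,\QQ/\ZZ)\to\HH^3(S,\Gm).
\]
It suffices to show that the last group has no torsion. By the Kummer sequence,
this follows from $\HH^3_{\mathrm{fppf}}(S,\mu_\ell)=0$ for all primes $\ell$.
That vanishing is standard if $\ell$ is invertible in $k$. If $\ell$ is the
characteristic, the group is $\HH^2(S,\Omega^1_{\log})$. The projective bundle
formula~\cite{gros} identifies it with
$\HH^2(k,\Omega^1_{\log})\oplus\HH^1(k,\ZZ/\ell)=0$.
\end{proof}

\subsection{The local structure of the order}

Period and index agree for Brauer classes of the function field of a surface over
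an algebraically closed field. This is due to de Jong~\cite{dejong} when the
period is invertible, and to de Jong and Starr~\cite{djs} in general. The class
$\alpha$ of Lemma~\ref{lem:classes} is therefore represented by a division algebra
of degree $n$ over $K$.

\begin{definition}
An \textbf{order of type $(C,\chi)$} is a maximal $\OO_S$-order $\Lambda$ in this
division algebra.
\end{definition}

Maximal orders exist and are reflexive, so on $S$ they are locally free. Away from
$C$, the order $\Lambda$ is Azumaya in codimension one, and hence
Azumaya~\cite{ag}. For an element $f$ of a commutative ring $R$, let
$H_n(R,f)\subset M_n(R)$ be the algebra of matrices whose entries below the
diagonal are divisible by $f$.

\begin{proposition}\label{prop:order}
Let $\Lambda$ have type $(C,\chi)$. Put $\kappa=k(C)$ and let $L/\kappa$ be the
cyclic extension of degree $n$ defined by $\chi$.
\begin{enumerate}
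\item[{\rm(i)}] The quotient of $\Lambda\otimes\kappa$ by its radical is $L$.
\item[{\rm(ii)}] \'Etale locally on $S$, we have $\Lambda\cong H_n(\OO,f)$, where
$f$ is an equation for $C$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\widehat K$ be the completion of $K$ along $C$, and let $\widehat L$ be its
unramified extension with residue field $L$. By Tsen's theorem $\Br(\kappa)=0$, so
a tame class over $\widehat K$ is determined by its residue. Thus
$\Lambda\otimes\widehat K$ is a cyclic division algebra
$\bigoplus_{a=0}^{n-1}\widehat L\,\Pi^a$ with $\Pi^n=f$. Completion preserves
maximality, and a division algebra over a complete discretely valued field has a
unique maximal order~\cite[\S\S11--12]{reiner}. The completion of $\Lambda$ at the
generic point of $C$ is therefore $\bigoplus_a\OO_{\widehat L}\Pi^a$. This
proves (i). After extending scalars to $\OO_{\widehat L}$, this order becomes
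$H_n(\OO_{\widehat L},f)$.

Part (ii) is clear away from $C$. Let $R$ be the strict henselization of $S$ at a
closed point of $C$, with fraction field $F$. By Lemma~\ref{lem:classes}, we have
$\Lambda\otimes F\cong M_n(F)$. The cover defined by $\chi$ is \'etale, so $L$
embeds into the residue field of $R_{(f)}$. Lattices over a discrete valuation
ring correspond to lattices over its completion. The previous paragraph thus shows
that $\Lambda\otimes R_{(f)}$ is the stabilizer of a chain of lattices
\[
M_0\supset M_1\supset\cdots\supset M_n=fM_0
\]
in $F^n$, with successive quotients of length one.

Choose a reflexive $\Lambda_R$-stable $R$-lattice $N\subset F^n$ with
$N_{(f)}\supset M_0$, and put $N_a=N\cap M_a$. These modules are reflexive, hence
free, and $N_n=fN_0$. Each $N_a/N_{a+1}$ has projective dimension one over $R$,
and so has depth one. It is therefore free of rank one over the discrete valuation
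ring $R/f$. Lift a basis of $N_0/fN_0$ adapted to the resulting flag. In this
basis the stabilizer of the chain $(N_a)$ is $H_n(R,f)$. It agrees with
$\Lambda_R$ at every prime of height one. Both algebras are reflexive, so they are
equal. The isomorphism spreads out to an \'etale neighborhood.
\end{proof}

\subsection{Thin modules}

Suppose that $f\in R$ is a non-zero-divisor. The algebra $H_n(R,f)$ is the path
algebra over $R$ of an oriented cycle with $n$ vertices, modulo the relations
saying that each full circuit equals $f$. Decomposing a module by the diagonal
idempotents therefore presents it as a diagram
\begin{equation}\label{eq:cycle}
L_1\xrightarrow{t_1}L_2\xrightarrow{t_2}\cdots\longrightarrow
L_n\xrightarrow{t_n}L_1
\end{equation}
in which any $n$ consecutive maps compose to multiplication by $f$. This
description commutes with base change. At a geometric point where $f\neq0$ there
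is one simple module, of dimension $n$. At a geometric point where $f=0$ there are
$n$ simple modules, of dimension one, indexed by the vertices.

\begin{definition}
Let $B$ be an $S$-scheme. A $\Lambda_B$-module is \textbf{thin} if it is locally
free of rank $n$ over $\OO_B$ and none of its geometric fibers has a repeated
composition factor.
\end{definition}

In terms of~\eqref{eq:cycle}, a module is thin exactly when each $L_a$ is a line
bundle. A thin module at a geometric point of $S\setminus C$ is simple.

\section{Moduli of linked triples}

Here we construct the fibrations of Theorem~\ref{thm:main} and establish their
geometric properties. We first treat one cyclic factor of $A$ and then take fiber
products.

\subsection{Stability}

Fix $n\geq2$ and put $m=n+1$. Let $C_0,C_1,C_2\subset S$ be smooth curves with
\[
C_0\cap C_1\cap C_2=\emptyset.
\]
Suppose given classes $\chi_i\in\HH^1(C_i,\QQ/\ZZ)$ of order $n$. Let $\Lambda_i$
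be an order of type $(C_i,\chi_i)$ and let $\alpha_i\in\Br(K)$ be its class.

\begin{definition}
A \textbf{linked triple} over an $S$-scheme $B$ consists of thin
$(\Lambda_i)_B$-modules $V_i$ for $i=0,1,2$ and $\OO_B$-linear maps
\[
\varphi\colon V_0\to V_1,\qquad\psi_1,\ldots,\psi_m\colon V_0\to V_2.
\]
Over a geometric point, a \textbf{subobject} $V'$ is a triple of submodules
$V_i'\subset V_i$ preserved by these maps. Writing $d_i=\dim V_i'$, we set
\[
\theta(V')=(d_1-d_0)+m(d_2-d_0).
\]
The triple is \textbf{semistable} if $\theta(V')\geq0$ for every subobject, and
\textbf{stable} if the inequality is strict for all proper non-zero subobjects. A
family is stable if its geometric fibers are.
\end{definition}

The next lemma is the reason for using three curves.

\begin{lemma}\label{lem:stable}
Every semistable linked triple is stable.
\end{lemma}

\begin{proof}
Suppose that $\theta(V')=0$. Since $|d_1-d_0|\leq n<m$, we must have
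$d_0=d_1=d_2$. The geometric point lies outside some $C_i$, and for this $i$ the
module $V_i$ is simple. The common value of the $d_i$ is thus $0$ or $n$.
\end{proof}

\begin{remark}
The analogous statement for two curves, with $\theta=d_1-d_0$, fails over their
points of intersection. There one can take $V_0$ and $V_1$ semisimple and let
$\varphi$ match their simple summands. The result is a direct sum of $n$ stable
quiver representations on which $\theta$ vanishes.
\end{remark}

Let $X$ be the \'etale sheafification of the functor which sends an $S$-scheme to
the set of isomorphism classes of stable linked triples over it.

\begin{construction}\label{constr:local}
Let $U\to S$ be \'etale with $U$ affine. Assume that $\omega_U$ is trivial, that
$C_i$ has an equation $f_i$ on $U$, and that $\Lambda_i|_U\cong H_n(\OO_U,f_i)$
for each $i$. By Proposition~\ref{prop:order}, such $U$ cover $S$.

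Let $Q$ be the quiver with vertices $(i,a)$ for $0\leq i\leq2$ and $a\in\ZZ/n$,
and with the following arrows:
\begin{itemize}
\item one arrow $t_{i,a}\colon(i,a)\to(i,a+1)$ for all $i$ and $a$;
\item one arrow $(0,a)\to(1,b)$ and $m$ arrows $(0,a)\to(2,b)$ for all $a$ and $b$.
\end{itemize}
Inside the product of $U$ with the space of representations of $Q$ of dimension
vector $(1,\ldots,1)$, define
\begin{equation}\label{eq:W}
W=\Bigl\{\ \prod_{a}t_{i,a}=f_i\ \text{ for } i=0,1,2\ \Bigr\}
\subset U\times\Aff^{3n}\times\Aff^{(m+1)n^2}.
\end{equation}
By~\eqref{eq:cycle}, the stack of linked triples over $U$ is $[W/\Gm^{3n}]$, and
subobjects are the same as subrepresentations of $Q$. The action factors through
$T=\Gm^{3n}/\Gm$. We write $W^s$ for the stable locus.
\end{construction}

\begin{proposition}\label{prop:moduli}
The sheaf $X$ is an algebraic space, proper and flat over $S$, with geometrically
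reduced fibers. For $U$ as above, $W^s\to X_U$ is a $T$-torsor, and
\[
\mathcal L=\det V_1\otimes(\det V_2)^{m}\otimes(\det V_0)^{-m-1}
\]
descends to a line bundle on $X_U$ which is ample over $U$.
\end{proposition}

\begin{proof}
King's criterion~\cite[Proposition~3.1]{king} says that a quiver representation is
semistable, or stable, for the linearization $\mathcal L$ precisely when it
satisfies the corresponding inequalities for $\theta$. By Lemma~\ref{lem:stable},
the GIT quotient of $W$ is thus a geometric quotient $W^s/T$. It is projective
over $\Spec\OO(W)^T$.

A stable representation is indecomposable, so its non-zero arrows connect all
vertices of $Q$. Its scheme-theoretic stabilizer in $T$ is therefore trivial.
Hence $W^s\to W^s/T$ is a torsor, its base represents $X_U$, and $\mathcal L$
descends to the ample bundle of the GIT quotient.

The $T$-invariant monomials in the arrows are products of oriented cycles. The
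only simple oriented cycles in $Q$ are the three which appear in~\eqref{eq:W}.
Since $T$ is linearly reductive, it follows that $\OO(W)^T=\OO(U)$. So $X_U$ is
projective over $U$, and $X$ is an algebraic space which is proper over $S$.

Finally, the multiplication map $\Aff^n\to\Aff^1$ is flat with geometrically
reduced fibers. These properties pass to $W\to U$ and then to $X_U\to U$.
\end{proof}

\subsection{Fibers in codimension at most one}

\begin{lemma}\label{lem:generic}
Over $S\setminus(C_0\cup C_1\cup C_2)$, the space $X$ is a product of two
Severi--Brauer schemes, of relative dimensions $n^2-1$ and $mn^2-1$. Their classes
are, up to sign, $\alpha_1-\alpha_0$ and $\alpha_2-\alpha_0$. Moreover, the
pullback of $\alpha_0$ extends to the class of an Azumaya algebra on $X$.
\end{lemma}

\begin{proof}
Over this open set each $V_i$ is simple, and it is \'etale locally unique, with
automorphism group $\Gm$. Stability means that $\varphi\neq0$ and
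$(\psi_1,\ldots,\psi_m)\neq0$. Hence $X$ is \'etale locally
\[
\PP\bigl(\Hom(V_0,V_1)\bigr)\times\PP\bigl(\Hom(V_0,V_2)^{\oplus m}\bigr).
\]
The two factors descend to the Severi--Brauer schemes of
$\Lambda_1\otimes\Lambda_0^{\mathrm{op}}$ and
$M_m(\Lambda_2\otimes\Lambda_0^{\mathrm{op}})$.

A universal linked triple exists \'etale locally on $X$. By
Proposition~\ref{prop:moduli}, any two are locally related by an isomorphism which
is unique up to a scalar. The algebras $\End(V_0)$ therefore glue to an Azumaya
algebra on $X$. Away from $C_0$ it is the pullback of $\Lambda_0$.
\end{proof}

\begin{lemma}\label{lem:special}
Let $\kappa=k(C_i)$ and let $L/\kappa$ be the extension defined by $\chi_i$. The
absolute Galois group of $\kappa$ permutes the geometric irreducible components of
$X_\kappa$ transitively, and it acts on them through $\Gal(L/\kappa)$.
\end{lemma}

\begin{proof}
The fiber is non-empty because $X\to S$ is proper and dominant. At the generic
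point of $C_i$ we have $f_i=0$, while the other two equations are non-zero.
By~\eqref{eq:W}, the geometric irreducible components are the non-empty loci among
the $\{t_{i,a}=0\}$. The equation $t_{i,a}=0$ says that the simple module at the
vertex $a$ is a submodule of $V_i$. This description does not depend on the local
presentation of $\Lambda_i$. The components thus correspond, Galois-equivariantly,
to a non-empty set of simple $\Lambda_i\otimes\overline\kappa$-modules. By
Proposition~\ref{prop:order}(i), the simple modules correspond to the
$\kappa$-embeddings $L\to\overline\kappa$.
\end{proof}

\subsection{The fibration attached to a finite abelian group}

\begin{construction}\label{constr:Y}
Write $A=\bigoplus_{r=1}^h\ZZ/n_r$ with $n_r\geq2$. Choose smooth plane cubics
$C_{r,i}$, for $1\leq r\leq h$ and $0\leq i\leq2$, such that any two meet
transversally and no three have a common point. In positive characteristic we
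require them to be ordinary. General translates of a single cubic under
$\mathrm{PGL}_3$ will do. Indeed, this group is transitive on the threefold of
incident point--line pairs, in which the pointed tangent lines of a cubic form a
curve.

Each $C_{r,i}$ has a class $\chi_{r,i}\in\HH^1(C_{r,i},\QQ/\ZZ)$ of order $n_r$.
Let $\alpha_{r,i}$ be the class given by Lemma~\ref{lem:classes}. Let $X_r$ be the
moduli space of stable linked triples attached to the $r$-th triple of curves, and
put
\[
\pi\colon Y=X_1\times_S\cdots\times_SX_h\longrightarrow S.
\]
\end{construction}

\begin{theorem}\label{thm:geometry}
The space $Y$ is a smooth projective rationally connected variety, and $\pi$ is a
Fano fibration with geometrically reduced fibers. Its general fiber is a product
of $2h$ projective spaces.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:moduli} and Lemma~\ref{lem:generic}, the map $\pi$ is
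proper and flat, and its fibers are as stated. In particular, $Y$ is integral. All
fibers are connected, by Zariski's connectedness theorem.

Take $U\to S$ as in Construction~\ref{constr:local} for all $r$ simultaneously.
Let $\widetilde W$ be the fiber product over $U$ of the schemes~\eqref{eq:W}. An
open subset of $\widetilde W$ is a torsor over $Y_U$ under a torus. The scheme
$\widetilde W$ is cut out in an affine space over $U$ by the functions
\[
g_{r,i}=\prod_at_{r,i,a}-f_{r,i}.
\]
Suppose that $\sum c_{r,i}\,dg_{r,i}=0$ at a closed point of $\widetilde W$. If
$f_{r,i}\neq0$ there, then all $t_{r,i,a}$ are non-zero, and the coefficient of
$dt_{r,i,1}$ shows that $c_{r,i}=0$. What remains gives a linear relation among
the $df_{r,i}$ for which $f_{r,i}$ vanishes. These are independent by the choice
of the cubics. So $\widetilde W$ is smooth over $k$, and hence so is $Y$.

Next we compute the canonical bundle. The adjoint representation of a torus is
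trivial, so $\omega_{Y_U}$ pulls back equivariantly to $\omega_{\widetilde W}$.
The functions $g_{r,i}$ are invariant and $\omega_U$ is trivial. By adjunction,
$\omega_{\widetilde W}^{-1}$ is the tensor product, over all arrows $v\to w$ of
all the quivers, of the tautological bundles $L_w\otimes L_v^{-1}$. Fix $r$ and
omit it from the notation. The factors coming from each oriented cycle cancel, and
the other arrows contribute
\[
\bigl(\det V_1\otimes(\det V_0)^{-1}\bigr)^{n}\otimes
\bigl(\det V_2\otimes(\det V_0)^{-1}\bigr)^{mn}=\mathcal L^{n}.
\]
Consequently $\omega_{Y_U}^{-1}$ is the exterior product of the bundles
$\mathcal L_r^{n_r}$, which is ample over $U$. Relative ampleness is \'etale local
on the base, so $\omega_Y^{-1}$ is $\pi$-ample. It follows that the algebraic
space $Y$ is a projective scheme.

Two general points of $Y$ lie over a general line $\ell\subset S$. The preimage
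$\pi^{-1}(\ell)$ is integral, and by Tsen's theorem its generic fiber over $\ell$
is a product of projective spaces. It is therefore rational, which proves that $Y$
is rationally connected.
\end{proof}

\section{The Brauer group}

We now compute the Brauer group of the variety $Y$ of
Construction~\ref{constr:Y}. Let $P\subset\Br(K)$ be the subgroup generated by all
the $\alpha_{r,i}$. Let $P_0\subset P$ be generated by the differences
$\alpha_{r,1}-\alpha_{r,0}$ and $\alpha_{r,2}-\alpha_{r,0}$. Taking residues along
the cubics shows that
\begin{equation}\label{eq:P}
P\cong\bigoplus_{r=1}^h(\ZZ/n_r)^3\qquad\text{and}\qquad P/P_0\cong A.
\end{equation}

\begin{lemma}\label{lem:genericbr}
Pullback induces an isomorphism $\Br(K)/P_0\cong\Br(Y_K)$.
\end{lemma}

\begin{proof}
Over a separable closure $K^s$, the variety $Y_K$ becomes a product of projective
spaces. Its Brauer group there vanishes, and its Picard group is $\ZZ^{2h}$ with
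trivial Galois action. The Hochschild--Serre spectral sequence gives an exact
sequence
\[
\ZZ^{2h}\to\Br(K)\to\Br(Y_K)\to\HH^1(K,\ZZ^{2h})=0.
\]
The first map sends the hyperplane class of a Severi--Brauer factor to its Brauer
class, up to sign. By Lemma~\ref{lem:generic}, its image is $P_0$.
\end{proof}

\begin{lemma}\label{lem:unramified}
Let $\beta\in\Br(K)$. The pullback of $\beta$ to $Y_K$ extends to $Y$ if and only
if $\beta\in P$.
\end{lemma}

\begin{proof}
Each $\alpha_{r,0}$ extends by Lemma~\ref{lem:generic}, and $P_0$ pulls back to
zero. Hence every element of $P$ extends.

Conversely, suppose that the pullback of $\beta$ extends to $\gamma\in\Br(Y)$. Let
$C\subset S$ be an integral curve with function field $\kappa$. The fiber
$Y_\kappa$ is non-empty and geometrically reduced, so it has a smooth point over a
separable closure of $\kappa$. As $\pi$ is flat, this point lifts to a section of
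$Y$ over the strict henselization of $\OO_{S,C}$. The pullback of $\gamma$ along
the section is zero. Therefore $\beta$ is tame along $C$.

Let $D$ be an irreducible component of $Y_\kappa$. It defines a prime divisor of
$Y$ with ramification index one over $C$. The residue of $\gamma$ along this
divisor vanishes, so $\partial_C\beta$ restricts to zero in
$\HH^1(\kappa(D),\QQ/\ZZ)$. The cyclic extension of $\kappa$ defined by
$\partial_C\beta$ thus embeds into $\kappa_D$, the separable closure of $\kappa$
in $\kappa(D)$.

If $C$ is not one of the chosen cubics, then $Y_\kappa$ is geometrically integral.
In this case $\kappa_D=\kappa$ and $\partial_C\beta=0$.

Suppose that $C=C_{r,i}$, and let $L/\kappa$ be the extension defined by
$\chi_{r,i}$. All factors of $Y_\kappa$ other than $(X_r)_\kappa$ are
geometrically integral. By Lemma~\ref{lem:special}, the absolute Galois group of
$L$ fixes every geometric component of $Y_\kappa$, so $\kappa_D$ embeds into $L$.
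Thus $\partial_C\beta$ is a character of $\Gal(L/\kappa)$, and we can write it as
$c_{r,i}\chi_{r,i}$ for some integer $c_{r,i}$.

The class $\beta-\sum c_{r,i}\alpha_{r,i}$ is now tame with residue zero along
every curve in $S$. It therefore lies in $\Br(S)=0$.
\end{proof}

\begin{theorem}\label{thm:brauer}
There is an isomorphism $\Br(Y)\cong A$.
\end{theorem}

\begin{proof}
Since $Y$ is smooth and integral, $\Br(Y)$ injects into $\Br(Y_K)$. By
Lemmas~\ref{lem:genericbr} and~\ref{lem:unramified}, its image is $P/P_0$. Now
apply~\eqref{eq:P}.
\end{proof}

\begin{corollary}\label{cor:cyclic}
The variety $Y$ has Picard number $2h+1$. If $h=1$ and $n_1=n$, then $Y$ has
dimension $n^2(n+2)$ and Brauer group $\ZZ/n$, and $\pi$ is smooth away from three
plane cubics.
\end{corollary}

\begin{proof}
By flatness, reducedness of the fibers, and Lemmas~\ref{lem:generic}
and~\ref{lem:special}, the preimage of every integral curve in $S$ is a prime
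divisor. So the sequence
\[
0\to\Pic(S)\to\Pic(Y)\to\Pic(Y_K)\to0
\]
is exact, and its last term has rank $2h$. For $h=1$, Lemma~\ref{lem:generic}
gives the assertion about smoothness, as well as
\[
\dim Y=2+(n^2-1)+\bigl((n+1)n^2-1\bigr)=n^2(n+2).\qedhere
\]
\end{proof}

\begin{remark}
For $k=\CC$, rational connectedness gives $\HH^2(Y,\OO_Y)=0$. The torsion subgroup
of the singular cohomology group $\HH^3(Y,\ZZ)$ is then isomorphic to $A$.
\end{remark}

\end{document}
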